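\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{subsection}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\rsw}{\operatorname{rsw}}
\newcommand{\LogJac}{\operatorname{LogJac}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\title{Sharp criteria for extending finite flat torsors over nodal curves}
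\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the commutative log finite flat groups $G$ for which relative $G$-torsors on the smooth fibres of a family of nodal curves always extend to log flat torsors. For an arbitrary finite flat group scheme in mixed characteristic, we show that pointed torsors extend when $em<p-1$, where $e$ is the absolute ramification index and $m$ is an invariant of the group of geometric points. This holds in any relative dimension, and the bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{1. Extending torsors.}
When a smooth curve degenerates, a torsor on it usually ramifies along the degenerate fibre. The Kummer log flat (klf) topology accommodates the mildest kind of ramification, and one may ask for which structure groups this is always enough.

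Let $S$ be a log regular log scheme, and $U\subset S$ the open where its log structure is trivial. A log curve $X/S$ is \emph{pointed} if it is given a section through its smooth locus. A torsor is \emph{pointed} if it is trivialized along that section. For commutative groups, pointed torsors are the same as relative torsors, that is, torsors modulo those coming from the base. Our starting point is the following pair of results of Mehidi and Poiret.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{MP}}]\label{MP}
Let $X/S$ be a pointed log curve and $G$ a commutative log finite flat group over $S$.
\begin{enumerate}
\item Pointed klf $G$-torsors on $X$ are classified by $\Hom(G^D,\LogJac_{X/S})$. Here $S$ need not be log regular.
\item If $G^D$ is Kummer log \'etale, every pointed $G$-torsor on $X_U$ extends uniquely to a klf torsor on $X$.
\end{enumerate}
\end{theorem}

Mehidi \cite{Meh26} has since generalized (2) to linearly reductive groups, following Gillibert and Zhao \cite{GZ} in the regular case. In residue characteristic $p$, these hypotheses exclude $\bb Z/p\bb Z$, the $p$-torsion of nonzero abelian schemes, and most other groups of order divisible by $p$. We look for the right hypothesis.

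\begin{definition}
A group $G/S$ has the \emph{extension property} if, for every strict \'etale $S'\to S$ and every pointed log curve $X/S'$, every pointed $G$-torsor on $X_U$ extends to a klf $G$-torsor on $X$.
\end{definition}

Extensions are always unique (Proposition \ref{purity}). We call \emph{boundary rings} of $S$ the strict henselizations of $S$ at the generic points of $S\setminus U$. They are discrete valuation rings.\\

\noindent\textbf{2. Commutative groups.}
Let $R$ be a strictly henselian discrete valuation ring with fraction field $K$. We call a commutative log finite flat group $G/R$ \emph{minimal} if, for every finite flat commutative $R$-group scheme $H$, every homomorphism $H_K\to G_K$ extends over $R$. For a group scheme $G$, this says that $G$ is Raynaud's minimal model of $G_K$ \cite[\S 2.2]{Ray74}.

\begin{theorem}\label{thmA}
For a commutative log finite flat group $G/S$, the following are equivalent.
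\begin{enumerate}
\item $G$ has the extension property.
\item $G$ has the extension property for smooth curves.
\item $G$ is minimal over every boundary ring of $S$.
\end{enumerate}
\end{theorem}

Condition (3) covers the groups of Theorem \ref{MP}(2), and all commutative finite flat group schemes when $e<p-1$. It also covers some non-multiplicative $p$-groups for every $e$ and in equal characteristic (Example \ref{exmin}).\\

\noindent\textbf{3. Arbitrary groups.}
For $d$ prime to $p$, let $\mu_d\subset\overline{\bb F}_p^\times$ act on the field $\bb F_p[\mu_d]$ by multiplication, and put
\[
B_d=\bb F_p[\mu_d]\rtimes\mu_d .
\]
For a finite group $\Gamma$, let $m_p(\Gamma)$ be the largest $d$ such that $B_d$ is a subquotient of $\Gamma$, with $m_p(\Gamma)=0$ if $p\nmid|\Gamma|$. For instance, $m_p(\Gamma)\le 1$ if $\Gamma$ is nilpotent.

\begin{theorem}\label{thmB}
Let $G$ be a finite flat $S$-group scheme, not necessarily commutative. Suppose that each boundary ring $R$ of $S$, with fraction field $K$, satisfies one of the following.
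\begin{enumerate}
\item[(a)] $G_R$ is linearly reductive.
\item[(b)] $G_R$ is commutative and minimal.
\item[(c)] $R$ has mixed characteristic $(0,p)$ and absolute ramification index $e$, and
\[
e\cdot m_p(G(\overline K))<p-1 .
\]
\end{enumerate}
Then $G$ has the extension property. Moreover, let $X\to S$ be projective, vertical, saturated and log smooth, of any relative dimension, with geometrically connected fibres and a section through the strict locus. Then every pointed $G$-torsor on $X_U$ extends uniquely to a klf torsor on $X$.
\end{theorem}

The bound in (c) cannot be improved for any values of $p$, $e$ and $m_p$.

\begin{theorem}\label{thmC}
Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with algebraically closed residue field, and $\Gamma$ a finite group. The following are equivalent.
\begin{enumerate}
\item $e\cdot m_p(\Gamma)<p-1$.
\item Every finite flat $R$-group scheme $G$ such that $G(\overline K)$ is a subquotient of $\Gamma$ has the extension property.
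\item Every subquotient of $\Gamma$, seen as a constant group, has the extension property.
\end{enumerate}
If $\Gamma$ has abelian Sylow $p$-subgroups, or if $e\ge p-1$, they are also equivalent to the extension property for $\Gamma$ alone.
\end{theorem}

We do not know whether the last assertion holds for every $\Gamma$. For an individual group scheme which is neither commutative nor \'etale, we only obtain sufficient conditions.\\

\noindent\textbf{4. Ingredients and earlier work.}
To handle connected noncommutative groups, we extend the classification of Theorem \ref{MP}(1) from torsors to trivializations of gerbes, and hence to liftings of a torsor along a central extension (Theorem \ref{gerbe}). To handle \'etale groups, we prove a maximum principle for Swan conductors on the dual graph (Proposition \ref{maximum}). The classification of finite simple groups enters once, through a theorem of Flores and Foote. It is not needed if the composition factors of $G(\overline K)$ have abelian Sylow $p$-subgroups, for example if $G(\overline K)$ is $p$-solvable.

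Over a discrete valuation ring, the extension of a given commutative torsor was related to N\'eron models and schematic closures in \cite{Meh20,Meh22}. The sufficiency in Theorem \ref{thmA} follows that line of thought. Tossici \cite{Tos} and Antei \cite{Ant} extend commutative and solvable torsors after modifying the group, the base or the model, all of which we keep fixed.

The use of small absolute ramification to control covers of curves goes back to Miki and Ihara \cite{Miki,IM}. If a Sylow $p$-subgroup $P$ of $\Gamma$ is cyclic and nontrivial, then $m_p(\Gamma)=|N_\Gamma(P)/C_\Gamma(P)|$. The inequality in (c) is then the one in the criterion of Raynaud \cite{Ray99} and Obus \cite{Obus} for potentially good reduction of three-point covers. Those results need no pointing, and ours do not imply them.

\section*{Notation}

Log schemes are fine and saturated, and log regular ones are locally noetherian. Log curves are proper and vertical with connected geometric fibres, as in \cite{MP}. A \emph{commutative log finite flat group} is an object of Kato's category $(fin/S)_f$: an abelian klf sheaf which is klf-locally a finite flat group scheme. Its Cartier dual is written $G^D$. A group or torsor is \emph{classical} if it comes from the underlying scheme.

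The letter $R$ denotes a discrete valuation ring with its divisorial log structure. We write $K,k,\pi$ for its fraction field, residue field and a uniformizer, and $e$ for the valuation of $p$ in mixed characteristic. \emph{Tame} includes separability of the residue extension, and \emph{wild} means not tame. The $d$-th cyclotomic polynomial is $\Phi_d$.

\section{Background}

We collect the results on group schemes, log geometry, ramification and finite groups which the proofs rely on.

\subsection{Finite flat group schemes}

Over $R$, the closure of a subgroup of the generic fibre of a finite flat group scheme is a finite flat subgroup. A \emph{model map} is a homomorphism of finite flat group schemes which is an isomorphism over $K$. A model map with \'etale target is an isomorphism, since the target is normal. By duality, so is a model map whose source is of multiplicative type.

\begin{fact}[{\cite[1.5.1, 3.2.1, 3.3.6]{Ray74}}]\label{raynaud}
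Let $R$ be strictly henselian of mixed characteristic.
\begin{enumerate}
\item A simple $\bb F_p[\Gal(\overline K/K)]$-module is a line over its endomorphism field $\bb F_q$.
\item A finite flat $\bb F_q$-vector scheme of order $q=p^r$ has algebra $R[x_i]_{i\in\bb Z/r}/(x_i^p-\delta_ix_{i+1})$, where $\delta_i$ divides $p$ and $x_i$ generates the eigenspace of the $i$-th fundamental character of $\bb F_q^\times$ in the augmentation ideal.
\item If $e<p-1$, the generic fibre functor is fully faithful on commutative finite flat group schemes.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemme 2]{MB}, \cite{Mar}}]\label{classicalpurity}
On a regular scheme, a torsor under a finite flat group scheme which is defined outside a closed subset of codimension at least $2$ extends uniquely.
\end{fact}

\subsection{Log schemes and Jacobians}

Log regular schemes are normal and Cohen--Macaulay, and they are regular if their characteristic monoids are free. A log scheme which is log smooth over a log regular one is log regular \cite{KatoToric}.

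Let $V=\Spec A$ be strictly local and log regular, with a chart by its characteristic monoid $P$. For a Kummer map of sharp monoids $P\to P'$, we call $V'=\Spec A\otimes_{\bb Z[P]}\bb Z[P']$ a \emph{standard cover}. It is local and log regular, and $V'\times_VV'=V'\times D$ with $D$ finite diagonalizable. Objects of $(fin/V)_f$ and klf torsors under finite flat groups become classical over a standard cover \cite[2.7]{KatoII}.

\begin{fact}\label{jac}
Let $X/S$ be a log curve, and $J[n]$ the $n$-torsion of $\LogJac_{X/S}$.
\begin{enumerate}
\item $J[n]$ lies in $(fin/S)_f$. If $S$ is strictly local, the identity component of $J[n]^D$ is classical (\cite[Theorem 4.15.7]{MW} and \cite[Propositions 2.7 and 4.5]{KatoD}).
\item Let $S=\Spec R$ with $R$ strictly henselian of mixed characteristic. The quotient of $J[p](\overline K)$ by the points of the finite part of $\Pic^0_{X/R}[p]$ is canonically the first homology of the dual graph of $X_k$ with coefficients in $\bb F_p$ \cite[IX, 11.6 and 12.3]{SGA7}.
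\end{enumerate}
\end{fact}

\subsection{Refined Swan conductors}

Let $F$ be a henselian discretely valued field of characteristic $0$, with uniformizer $\pi$, residue field $\kappa$ of characteristic $p$, and absolute ramification index $e_F$. Kato attaches to a character $\chi\in H^1(F,\bb Q/\bb Z)$ a Swan conductor $n\ge0$, which vanishes exactly when $\chi$ is tame. If $n>0$, there is also a nonzero \emph{refined Swan conductor}
\[
\rsw(\chi)=\pi^{-n}(\alpha+\beta\,d\log\pi),\qquad \alpha\in\Omega^1_\kappa,\quad\beta\in\kappa .
\]

\begin{fact}[{\cite[\S\S5--6]{Kato89}, \cite[\S2]{BN}}]\label{swan}\leavevmode
\begin{enumerate}
\item The characters of conductor at most $n$ form a group. On it, $\rsw$ (read as $0$ when the conductor is less than $n$) is additive and compatible with extensions of henselian discretely valued fields.
\item $d\beta=-n\alpha$.
\item If $n>e_Fp/(p-1)$, then $p\chi$ has conductor $n-e_F$ and $\rsw(p\chi)=p\cdot\rsw(\chi)$.
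\item If $z\in\ca O_F$ and $1+\pi^nz$ is a norm from an extension splitting $\chi$, then $\beta\bar z=y^p-y$ for some $y\in\kappa$.
\end{enumerate}
\end{fact}

Part (4) is a specialization of the formula defining $\rsw$.

\subsection{Finite groups}\label{groups}

Let $g\in\Gamma$ have order prime to $p$ and normalize an abelian $p$-subquotient $P$. Then $P=\bigoplus_dP_d$, where $P_d=\ker\Phi_d(g)$ and $d$ runs over the divisors of the order of $g$. If $P_d\neq0$, a simple $g$-submodule of $P_d$ exhibits $B_d$ as a subquotient of $\Gamma$. Hence $d\le m_p(\Gamma)$.

A subgroup of a Sylow $p$-subgroup $P$ is \emph{strongly closed} if it contains all those $\Gamma$-conjugates of its elements which lie in $P$.

\begin{fact}\label{cfsg}
Let $p\ge5$ divide $|\Gamma|$.
\begin{enumerate}
\item If $\bb F_p^2\rtimes\on{SL}_2(\bb F_p)$ is not a subquotient of $\Gamma$, then $P$ has a nontrivial abelian strongly closed subgroup, namely the centre of its Thompson subgroup \cite[Theorem B]{Gla}.
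\item If $\Gamma$ is simple and $P$ is nonabelian with a proper nontrivial strongly closed subgroup, then $\Gamma=\on{PSU}_3(p^a)$, or $p=5$ and $\Gamma\in\{HS,McL,Co_2,Co_3\}$, or $p=11$ and $\Gamma=J_4$ \cite[Theorems 1.2 and 1.3]{FF}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{simple}
A finite simple group $\Gamma$ with $m_p(\Gamma)<p-1$ has abelian Sylow $p$-subgroups.
\end{lemma}

\begin{proof}
If $p\le3$, then $m_p(\Gamma)\le1$. An element of order prime to $p$ which normalizes a $p$-subgroup then acts trivially on its Frattini quotient, so centralizes it. By the theorem of Frobenius, $\Gamma$ has a normal $p$-complement, and the claim follows.

Let $p\ge5$. Since $B_{p-1}\subset\bb F_p^2\rtimes\on{SL}_2(\bb F_p)$, it remains to exclude the groups listed in Fact \ref{cfsg}(2). In $\on{PSU}_3(q)$, the diagonal torus acts on the centre $\bb F_q$ of a Sylow subgroup through all of $\bb F_q^\times$, so $m_p\ge q-1$. The group $J_4$ contains $\on{PSU}_3(11)$. The other four groups contain $M_{22}\supset A_7\supset S_5\supset B_4$ \cite{Atlas}.
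\end{proof}

\section{Extending torsors}

\subsection{Uniqueness and purity}

For \'etale groups, the next result is the log purity theorem of Fujiwara--Kato and Mochizuki \cite[Theorem 7.6]{Ill}. For linearly reductive groups it is in \cite{GZ,Meh26}, as is the argument for (1). We reduce the general case to Fact \ref{classicalpurity} using Cox's quotient construction \cite{Cox}.

\begin{proposition}\label{purity}
Let $V$ be log regular, $V^\circ$ the open where its log structure is trivial, and $G$ a finite flat $V$-group scheme.
\begin{enumerate}
\item Restriction of klf $G$-torsors to $V^\circ$ is fully faithful. The same holds for $G\in(fin/V)_f$.
\item A homomorphism over $V^\circ$ between objects of $(fin/V)_f$ extends to $V$ if it extends over every boundary ring of $V$.
\item A $G$-torsor $T$ on $V^\circ$ extends to a klf torsor on $V$ if it does so over every boundary ring of $V$.
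\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) we may take $V$ strictly local, and pass to a standard cover $V'$ over which everything is classical. An isomorphism of torsors over $V^\circ$ is a rational section of a finite $V'$-scheme, so it extends by normality. A homomorphism is given by a map of vector bundles, so it extends once it does in codimension $1$. These extensions respect the descent data, because the preimage of $V^\circ$ is schematically dense in $V'\times D$.

By (1), we may also assume in (3) that $V=\Spec A$ is strictly local, with characteristic monoid $P$. Let $\nu_1,\dots,\nu_r\colon P\to\bb N$ be the valuations along the boundary divisors. Choose $N$ so that the given extensions become classical after extracting an $N$-th root of a uniformizer. Embed $P$ in $\bb N^r$ by $(N\nu_i)_i$, and let $V'=\Spec A'$ be the standard cover attached to $P'=\bb N^r\cap\bb QP$. Since $P'\supset\frac1NP$, the pullback of $T$ to $V'$ extends classically in codimension $1$. Put
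\[
\widetilde A=A'\otimes_{\bb Z[P']}\bb Z[\bb N^r],\qquad\widetilde V=\Spec\widetilde A .
\]
The group $\Lambda=\bb Z^r/P'^{gp}$ is free. Thus $\widetilde V$ is log smooth over $V'$ with free characteristic monoids, hence regular. Since $P'^{gp}$ surjects onto each factor of $\bb Z^r$, the map $\widetilde V\to V'$ is smooth wherever at most one coordinate vanishes. By Fact \ref{classicalpurity}, the pullback of $T$ extends to an fppf torsor $\Spec\widetilde B$ on $\widetilde V$.

The ring $\widetilde A$ is $\Lambda$-graded, with $\widetilde A_0=A'$. The corresponding torus acts on the pullback of $T$, and this action extends to $\Spec\widetilde B$ by normality, as in (1). The maximal ideal of $A'$ and the coordinates generate the unique maximal homogeneous ideal $\mathfrak n$ of $\widetilde A$, whose quotient is a field. The torus acts trivially on $\widetilde B/\mathfrak n\widetilde B$, because the automorphism group scheme of a $G$-torsor is finite. By the graded Nakayama lemma, $\widetilde B$ has an $\widetilde A$-basis of degree $0$. Therefore $\Spec\widetilde B_0$ is an fppf $G$-torsor on $V'$ extending the pullback of $T$.

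Its descent datum on $V'\times D$ is defined over $V^\circ$. It extends in codimension $1$ by the hypothesis and (1), and then everywhere because $V'\times D$ is Cohen--Macaulay. The cocycle condition holds by density.
\end{proof}

\subsection{Commutative groups}

Necessity in Theorem \ref{thmA} rests on a construction in the style of Godeaux and Serre.

\begin{lemma}\label{curve}
Let $R$ be strictly henselian and $H$ a finite flat commutative $R$-group scheme. There are a smooth pointed curve $X/R$ and a pointed fppf $H$-torsor $Y\to X$ with $H^0(Y_k,\ca O)=k$. The associated map $h\colon H^D\to\Pic^0_{X/R}$ is a closed immersion.
\end{lemma}

\begin{proof}
By a theorem of Raynaud \cite[3.1.1]{BBM}, $H$ embeds in a projective abelian scheme $A$, which we may take of dimension at least $2$. As $k$ is infinite, Bertini's theorem gives a smooth complete intersection curve $X\subset A/H$ through the origin. Its preimage $Y$ is a complete intersection of ample divisors in $A$. Inverses of ample line bundles on $A_k$ have cohomology only in top degree, so the Koszul complex gives $H^0(Y_k,\ca O)=k$.

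A point $\chi$ of $\ker h$ with values in a $k$-algebra $B$ yields a unit on $Y_B$ on which $H$ acts through $\chi$. This unit lies in $B$, so $\chi=1$. Thus $h_k$ is a closed immersion, and so is $h$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (1) implies (2). Assume (2). Let $R$ be a boundary ring, $H$ a finite flat commutative $R$-group scheme and $\varphi\colon H_K\to G_K$ a homomorphism. Take $X,Y,h$ from Lemma \ref{curve}, and let $n$ kill $G$ and $H$. These data spread out to an \'etale $S$-scheme, so $\varphi_*Y_K$ extends over $X$. By Theorem \ref{MP}(1), $h\circ\varphi^D$ extends to a map $G^D\to\Pic^0_{X/R}[n]$. Its composite with the projection to $\Pic^0_{X/R}[n]/H^D$ vanishes over $K$, hence vanishes. So $\varphi^D$ extends, and so does $\varphi$. This proves (3).

Assume (3), and let $X$ be a pointed log curve. Working locally, let $n$ kill $G$ and put $Q=\LogJac_X[n]^D$. By Theorem \ref{MP}(1), duality and Proposition \ref{purity}(2), it suffices to extend any $\varphi\colon Q_K\to G_K$ over a boundary ring $R$. The identity component $Q^0$ is classical by Fact \ref{jac}(1), so $\varphi|_{Q^0_K}$ extends by minimality. Pass to a standard cover over which $Q$ and $G$ are classical, and let $Q'\subset Q\times G$ be the closure of the graph of $\varphi$. It contains a copy of $Q^0$. The model map $Q'/Q^0\to Q/Q^0$ has \'etale target, so it is an isomorphism. Hence $Q'\simeq Q$, and $\varphi$ extends over the cover. The extension descends by density.
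\end{proof}

\subsection{Constant groups}

\subsubsection{Some local lemmas}

We keep the notation of Fact \ref{swan}. We write $a\sim b$ if $a/b$ is a unit whose residue lies in $\bb F_p^\times$.

\begin{definition}
A character $\chi$ is \emph{transverse} if $n>0$ and $\beta\ne0$. We then put $c(\chi)=\beta\pi^{-n}\in F^\times/(1+\mathfrak m_F)$, which does not depend on $\pi$.

Let $\Spec L$ be a $\Gamma$-torsor over $F$. Choose a factor of $L$, with wild inertia group $P$ and maximal tame subextension $F'$. The torsor is \emph{transverse} if $P$ is abelian and all its nontrivial characters are transverse over $F'$. We then put
\[
\Theta(L)=\prod_{\chi\ne0}c(\chi)^{|\Gamma|/|P|}.
\]
\end{definition}

The product is invariant under $\Gal(F'/F)$, so it lies in $F^\times/(1+\mathfrak m_F)$. Its valuation is at most $0$, with equality exactly when $L$ is tame. By Fact \ref{swan}(1), an extension of ramification index $r$ prime to $p$ preserves transversality of characters and multiplies $c(\chi)$ by $r$. \emph{For a transverse torsor, such an extension therefore preserves transversality, the group $P$, and $\Theta$ up to $\sim$}, even if the residue extension is inseparable.

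The first lemma is close to results of Miki \cite{Miki} on cyclic extensions.

\begin{lemma}\label{transverse}
If $e_F\,m_p(\Gamma)<p-1$, every $\Gamma$-torsor over $F$ with abelian wild inertia is transverse.
\end{lemma}

\begin{proof}
We first show that every wild character $\chi$ over a field of absolute ramification index $e'<p-1$ is transverse. If its conductor $n$ is prime to $p$, this follows from Fact \ref{swan}(2). Otherwise $n\ge p>e'p/(p-1)$. By Fact \ref{swan}(3), $p\chi$ has conductor $n-e'$, which is prime to $p$. So $p\chi$ is transverse, and hence so is $\chi$.

We may assume $F$ strictly henselian. The Galois group of a factor of the torsor is then $P\rtimes\langle g\rangle$, with $g$ of order prime to $p$. As in \S\ref{groups}, write a character of $P$ as $\chi=\sum\chi_d$ with $\Phi_d(g)\chi_d=0$ and $d\le m_p(\Gamma)$. Being fixed by $g^d$, the character $\chi_d$ extends to $P\rtimes\langle g^d\rangle$. The fixed field of this group has absolute ramification index $de_F<p-1$, so $\chi_d$ is transverse if it is nonzero.

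The element $g$ multiplies a uniformizer of $F'$ by a root of unity $\zeta$. It therefore acts by $\zeta^{-n}$ on refined Swan conductors of level $n$. If $\chi_d\neq0$ has conductor $n$, it follows that $\zeta^n$ has order $d$. So the nonzero $\chi_d$ have distinct conductors, and $\rsw(\chi)$ is the refined Swan conductor of one of them.
\end{proof}

Let $L$ be a finite \'etale $F$-algebra with separable residue extensions. Let $\mathfrak r$ be the radical of $\ca O_L$ and $\mathfrak D$ its different. Consider
\[
\lambda\colon\ca O_L\to\ca O_L/\mathfrak r\xrightarrow{\Tr}\kappa .
\]
Any $\ca O_F$-linear lift $\ca O_L\to\ca O_F$ of $\lambda$ has the form $y\mapsto\Tr_{L/F}(\gamma y)$. Since $\lambda$ kills $\mathfrak r$ and is nonzero on each factor,
\begin{equation}\label{gamma}
\gamma\,\ca O_L=\pi\,\mathfrak r^{-1}\mathfrak D^{-1}.
\end{equation}
So $\gamma=\gamma_{L/F}$ is well defined modulo $1+\mathfrak r$. It is multiplicative in towers.

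The second lemma is a case of Kato's refined conductor-discriminant formula \cite{Kato87}. We prove it in the form we need.

\begin{lemma}\label{disc}
If $L$ is a transverse $\Gamma$-torsor with separable residue extensions, then $\Nm_{L/F}(\gamma_{L/F})\sim\Theta(L)$.
\end{lemma}

\begin{proof}
Each factor of $\ca O_L$ is an Eisenstein extension of an unramified one. Both sides are thus compatible with extensions of ramification index $1$, and we may take $F$ complete with $\kappa$ algebraically closed. A tame extension has $\gamma\sim1$. So we may assume that $L/F$ is a field extension with group $P$, and we must prove
\[
\prod_{\chi\neq0}c(\chi)\sim\gamma_{L/F}^{[L:F]} .
\]
We use induction on $|P|$. Let $n$ be the largest conductor of a character of $P$. Let $M/F$ be cut out by the characters of smaller conductor, and write $[L:M]=p^h$. The extension $L/M$ has a single ramification break $t=\psi_{M/F}(n)$. Let $\varpi$ be a uniformizer of $L$. By \cite[V, \S6]{Serre}, for $z\in\ca O_F$,
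\[
\Nm_{L/F}(1+\varpi^tz)\equiv1+\pi^n\big(a_0z+a_1z^p+\dots+a_hz^{p^h}\big)\pmod{\pi^{n+1}},
\]
and $\Nm_{M/F}(1+y)\equiv1+\Tr_{M/F}(y)$ for $y\in\mathfrak m_M^t$. Expanding $\Nm_{L/M}$ shows that $a_0$ and $a_h$ are the residues of $\pi^{-n}\Tr_{L/F}(\varpi^t)$ and $\pi^{-n}\Tr_{M/F}\Nm_{L/M}(\varpi^t)$. By the definition of $\gamma$, they are also the residues of
\[
\frac{\varpi^t}{\gamma_{L/F}\,\pi^n}\qquad\text{and}\qquad\frac{\varpi^{tp^h}}{\gamma_{M/F}\,\pi^n},
\]
which are units by \eqref{gamma} and the formula for the different in terms of ramification groups.

Extend the residue field to the perfect closure of $\kappa(\bar z)$, with $\bar z$ transcendental, and apply Fact \ref{swan}(4). For each $\chi$ of conductor $n$, the element $\beta\sum a_i\bar z^{p^i}$ has the form $y^p-y$. This forces $\sum_i(a_i\beta)^{p^{h-i}}=0$. By transversality, $\chi\mapsto\beta$ is injective on characters of $P$ modulo those of $\Gal(M/F)$. Its values are therefore all the $p^h$ roots of this equation. The nonzero roots have product $\pm a_h/a_0^{p^h}$. Hence the product of the $c(\chi)$ over the characters of conductor $n$ is, up to sign,
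\[
\big(\pi^{-n(p^h-1)}a_h/a_0^{p^h}\big)^{[M:F]}\sim\gamma_{L/F}^{[L:F]}\big/\gamma_{M/F}^{[M:F]} .
\]
The induction hypothesis for $M/F$ completes the proof.
\end{proof}

\subsubsection{A maximum principle}

\begin{proposition}\label{maximum}
Let $R$ have mixed characteristic, with $k$ algebraically closed. Let $X/R$ be a log curve with regular total space, and $T$ a $\Gamma$-torsor on $X_K$ which is transverse along every component of $X_k$. If $T$ is tame along one component, it is tame along all of them.
\end{proposition}

\begin{proof}
Write the invariant $\Theta$ along a component $C$ as $\pi^{-s_C}\theta_C$, with $s_C\ge0$ and $\theta_C\in k(C)^\times$. For a closed point $z$ of the normalization of $C$, we claim that
\begin{equation}\label{ord}
\on{ord}_z\theta_C\ \ge\
\begin{cases}
0&\text{if $z$ is a smooth point of $X_k$,}\\
s_C-s_{C'}&\text{if $z$ lies over a node whose other branch is on $C'$.}
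\end{cases}
\end{equation}
Granting this, choose $C$ with $s_C$ maximal. The divisor of $\theta_C$ has degree $0$, so $s_{C'}=s_C$ for all neighbours $C'$ of $C$. By connectedness $s_C$ does not depend on $C$, which proves the proposition.

We prove \eqref{ord} at a node. The strict henselization $A$ of $X$ at the node has regular parameters $u,v$ with $uv=\pi$, our branch being $v=0$. For $N$ prime to $p$ and a power $q$ of $p$, put
\[
A'=A[u_1,v_1,w]/(u_1^N-u,\ v_1^N-v,\ w^q-u_1+v_1).
\]
This is a regular local ring in which $u_1$ and $v_1$ are prime. Their valuations have ramification index $N$ over those of $C'$ and $C$. As $q$ grows, their residue fields exhaust the perfect closures of the residue fields for $q=1$. Over a henselian discretely valued field with perfect residue field, every finite extension is an Eisenstein extension of an unramified one, and such a presentation descends to a finite level. So we can fix $q$ such that the pullback of $T$ has separable residue extensions at both $u_1$ and $v_1$.

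Let $B$ be the normalization of $A'$ in this pullback. It is normal of dimension $2$, hence free over $A'$, and it is \'etale outside $u_1v_1=0$. The map $\lambda$ at the prime $v_1$ sends $B$ into the normal ring $A'/v_1$. Lift it to an $A'$-linear map $B\to A'$, and write the lift as $\Tr(\gamma\,\cdot)$. Then $\gamma$ lies in the inverse different at every prime of height $1$.

At $v_1$, Lemma \ref{disc} gives $\Nm(\gamma)\sim(uv)^{-s_C}\theta_C$. At $u_1$, the same lemma and \eqref{gamma} show that the discriminant of $B$ has valuation at most $Ns_{C'}+|\Gamma|$. Therefore
\[
v_1^{Ns_C}\,u_1^{Ns_{C'}+|\Gamma|}\,\Nm(\gamma)\in A' .
\]
Reducing modulo $v_1$ gives $\on{ord}_z\theta_C\ge s_C-s_{C'}-|\Gamma|/N$, and we let $N$ tend to infinity.

At a smooth point, use the same construction with regular parameters $u$ and $v=\pi$. Now $B$ is \'etale at $u_1$, so $v_1^{Ns_C}\Nm(\gamma)\in A'$ and $\on{ord}_z\theta_C\ge0$.
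\end{proof}

\begin{theorem}\label{constant}
Let $R$ have mixed characteristic, let $X/R$ be a pointed log curve, and suppose $e\,m_p(\Gamma)<p-1$. Every pointed $\Gamma$-torsor $T$ on $X_K$ is tame along all components of $X_k$.
\end{theorem}

\begin{proof}
We use induction on $|\Gamma|$, for all $R$ and $X$ at once. Let $\Gamma_0$ be a minimal normal subgroup. It is a product of simple groups, so its Sylow $p$-subgroups are abelian by Lemma \ref{simple}. By induction $T/\Gamma_0$ is tame, so the wild inertia groups of $T$ lie in $\Gamma_0$ and are abelian. By Lemma \ref{transverse}, $T$ is transverse along every component, on every nodal model of $X_K$.

In particular, an extension of $R$ of ramification index $1$ does not change the wild inertia groups. So we may take $R$ complete and $k$ algebraically closed. Resolving the nodes makes $X$ regular and keeps $X_k$ nodal. Since $T$ is trivial at the marked point, it is trivial on a small closed disc around that point. Blow up the specialization of the marked point repeatedly. The model stays regular and nodal, and eventually $T$ is split along the last exceptional curve. Proposition \ref{maximum} applies.
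\end{proof}

\subsection{Classifying liftings}

The liftings of a torsor along a central extension with kernel $Z$ form a $Z$-gerbe. The following consequence of Cartier duality classifies them. For the trivial gerbe, it is Theorem \ref{MP}(1). A gerbe is \emph{pointed} if it is trivialized along the marked section.

\begin{theorem}\label{gerbe}
Let $X/S$ be a pointed log curve over any log scheme, let $Z\in(fin/S)_f$ be killed by $n$, and let $\ca G$ be a pointed klf $Z$-gerbe on $X$. There is a canonical exact sequence of abelian sheaves
\[
0\to\LogJac_{X/S}[n]\to E(\ca G)\to Z^D,
\]
independent of the pointings. Isomorphism classes of pointed trivializations of $\ca G$ correspond bijectively to homomorphisms $Z^D\to E(\ca G)$ splitting the last map. The same holds for classical $Z$ in the fppf topology, with $\Pic^0_{X/S}$ in place of $\LogJac_{X/S}$.
\end{theorem}

\begin{proof}
Let $E(\ca G)$ be the sheafification of the presheaf of pairs $(\chi,\tau)$, where $\chi\colon Z_{S'}\to\mu_n$ is a character and $\tau$ is an isomorphism class of trivializations of $\chi_*\ca G$ on $X_{S'}$. The kernel of the projection to $Z^D$ is $\LogJac_{X/S}[n]$ by Theorem \ref{MP}(1). Twisting by a $\mu_n$-torsor from $S'$ makes any trivialization pointed. Pointed trivializations have no automorphisms, since $\mu_n(X_{S'})=\mu_n(S')$. So each section of $E(\ca G)$ has a pointed representative, unique up to unique isomorphism.

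A pointed trivialization $\tau$ of $\ca G$ gives the splitting $\chi\mapsto(\chi,\chi_*\tau)$. This construction is equivariant under $\Hom(Z^D,\LogJac_{X/S}[n])$, which acts simply transitively on each of the two sets when it is nonempty. It remains to show that $\ca G$ is trivial if a splitting exists.

Let $\ca G'$ be the stack on $X$ whose objects are trivializations of the $\bb G_m$-gerbes $\chi_*\ca G$, functorial in $\chi\in Z^D$ and equipped with associative and commutative additivity isomorphisms. Where $\ca G$ is trivial, $\ca G'$ is the stack of commutative extensions of $Z^D$ by $\bb G_m$. This stack is $BZ$, because $Z^{DD}=Z$ and $\ca Ext^1(Z^D,\bb G_m)=0$ (see \cite[\S3.3]{MP} for the klf topology). Hence the natural map $\ca G\to\ca G'$ is an equivalence. A splitting gives a global object of $\ca G'$, all compatibilities being automatic by the uniqueness of pointed representatives.

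In the fppf case, use \cite[6.2.1]{Ray70} instead of Theorem \ref{MP}(1).
\end{proof}

\subsection{Existence of extensions}

\begin{lemma}\label{mult}
Let $R$ be strictly henselian of mixed characteristic, and $H$ a connected finite flat $R$-group scheme. Let $\Delta$ be the multiplicative part of the closure $Z$ of the centre of $H_K$. Then $(H/\Delta)_k$ is unipotent.
\end{lemma}

\begin{proof}
Assume $H\ne1$. Since $H(\overline K)$ is a $p$-group, $Z\neq1$. By induction, $H/Z$ has a central multiplicative subgroup $\Delta'$ whose quotient has unipotent special fibre. The commutator defines a bimultiplicative map $H\times\Delta'\to Z$, or dually a map $H\times Z^D\to\Delta'^D$. The latter vanishes on $1\times Z^D$. Its target is \'etale and $H$ is connected, so it vanishes identically. Thus the preimage of $\Delta'$ in $H$ is central, and $\Delta'=1$. Both $(H/Z)_k$ and $(Z/\Delta)_k$ are therefore unipotent.
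\end{proof}

\begin{proposition}\label{dvr}
Let $R$ be strictly henselian of mixed characteristic, and $G$ a finite flat $R$-group scheme with $e\,m_p(G(\overline K))<p-1$. For a pointed log curve $X/R$, every pointed $G$-torsor $T$ on $X_K$ extends to a klf torsor on $X$.
\end{proposition}

\begin{proof}
By Proposition \ref{purity}, it suffices to extend $T$ over the local rings $\ca O$ at the generic points of $X_k$. Such an extension is an equivariant finite flat model over a standard cover of $\ca O$. Lattices are insensitive to completion, so we may assume $R$ complete.

\smallskip
\noindent\emph{Step 1: the \'etale quotient.} The group $\Gamma=G/G^0$ is constant, and $T/G^0$ is tame by Theorem \ref{constant}. If $G^0=1$ we are done. Otherwise $m_p(G(\overline K))\ge1$, so $e<p-1$.

Let $N$ be the prime-to-$p$ part of $|\Gamma|$, and put $R'=R[\varpi]$ with $\varpi^N=\pi$ and $K'=\on{Frac}R'$. Let $X'$ be the normalization of $X$ in the component of $(T/G^0)_{K'}$ containing the marked point. By Abhyankar's lemma, $X'\to X_{R'}$ is \'etale in codimension $1$. By log purity, it is \'etale over the smooth locus and given by prime-to-$p$ roots of the two branch parameters at the nodes. So $X'/R'$ is a pointed nodal curve. It is Galois over $X$, with group $\Pi\subset\Gamma\times\Gal(K'/K)$. The inertia group $I_C\subset\Pi$ of a component $C$ of $X'_k$ acts trivially on $C$ and maps isomorphically onto $\Gal(K'/K)$.

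\smallskip
\noindent\emph{Step 2: a d\'evissage.} The subgroup $\Delta\subset G^0$ of Lemma \ref{mult} is normal in $G$. Choose a maximal chain $\Delta=G_0\subsetneq\dots\subsetneq G_r=G^0$ of flat normal subgroups of $G$. We show by descending induction that the pullback of $T/G_i$ extends to an fppf torsor on $X'$. For $i=r$ it is trivial. Suppose that the pullback of $T/G_{i+1}$ extends to $\ca T$. By uniqueness, $\ca T$ is pointed and $\Pi$-equivariant.

Put $Z=G_{i+1}/G_i$. By maximality, $Z$ is killed by $p$ and central in $G^0/G_i$, and $Z(\overline K)$ is a simple $\Gamma\times\Gal(\overline K/K)$-module. As a Galois module it is thus semisimple and isotypic. Fact \ref{raynaud} gives
\[
Z^D=Y\otimes_{\bb F_q}W,
\]
where $Y/R$ is an $\bb F_q$-vector scheme of order $q$ and $W$ is a representation of $\Gamma$ over $\bb F_q$. Since $Z_k$ is unipotent, $Y$ is connected.

The liftings of $\ca T$ to $G/G_i$ form a pointed fppf gerbe $\ca G$ on $X'$. Its band is $Z$, because $T/G^0$ is trivialized on $X'$. Let $E=E(\ca G)$ be the fppf sheaf of Theorem \ref{gerbe}. The group $\Pi$ acts on it semilinearly, and $T/G_i$ gives a $\Pi$-equivariant splitting $s\colon Z^D_{K'}\to E_{K'}$. We have to extend $s$ over $R'$.

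First we check that $E\to Z^D$ is surjective. Let $\chi$ be the universal character, defined over the complete local ring $B=\ca O(Z^D_{R'})$. It is trivial at the closed point. So the closed fibre of the $\mu_p$-gerbe $\chi_*\ca G$ carries a line bundle of weight $1$ with trivial $p$-th power. Since $H^2(\ca O)$ vanishes on a curve, this bundle lifts to all infinitesimal thickenings, and it algebraizes to a line bundle $\ca L$ by Grothendieck's existence theorem \cite{Ols}. Then $\ca L^p$ defines a point of $\Pic^0_{X'/R'}(B)$. This group scheme is semiabelian, so fppf-locally on $B$ we can twist $\ca L$ to make $\ca L^p$ trivial. That trivializes $\chi_*\ca G$.

Hence $E$ is an extension of $Z^D$ by $\Pic^0_{X'/R'}[p]$, and is a quasi-finite, flat and separated group scheme. Its finite part $E^f$ surjects onto $Z^D$. By Fact \ref{jac}(2), $E(\overline K)/E^f(\overline K)$ is the first homology modulo $p$ of the dual graph of $X'_k$.

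For a component $C$ and a generator $g$ of $I_C$, decompose $W=\bigoplus W_d$ under the image of $g$ in $\Gamma$, as in \S\ref{groups}. Whenever $W_d\ne0$, we have
\begin{equation}\label{small}
d\mid N,\qquad de<p-1,\qquad g^d\text{ acts on }(Y\otimes W_d)_{R'}\text{ only through its action on }R'.
\end{equation}

\smallskip
\noindent\emph{Step 3: the splitting $s$ lands in $E^f$.} Take an oriented edge of the dual graph, starting at $C$. It is fixed by $I_C$. Composing $s$ with the coefficient of this edge gives a homomorphism $Z^D(\overline K)\to\bb F_p$. By \eqref{small}, its restriction to $Y\otimes W_d$ is defined over $K(\pi^{1/d})$. By Fact \ref{raynaud}(3), this restriction extends to a map $Y\otimes W_d\to\bb Z/p\bb Z$ over $R[\pi^{1/d}]$. That map is zero, as $Y$ is connected.

\smallskip
\noindent\emph{Step 4: the splitting $s$ extends.} Let $Y'$ be the closure of the image of
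\[
Y_{K'}\to\prod_{w\in W}E^f,\qquad y\mapsto(s(y\otimes w))_w .
\]
Permuting the factors makes $Y'$ an $\bb F_q$-vector scheme. By construction $s$ extends to $Y'\otimes W\to E$, and projection to $Z^D$ gives a model map $\nu\colon Y'\to Y_{R'}$. We claim that $\nu$ is an isomorphism.

In the coordinates of Fact \ref{raynaud}(2), $\nu$ is given by $x_j=\varpi^{n_j}y_j$ with $n_j\ge0$. Comparing the equations gives $pn_j-n_{j+1}\le eN$, whence $n_j\le eN/(p-1)$ for all $j$. This description also shows that $Y'$ is stable under $\Gal(K'/K)$.

Let $\ca K=\ker\nu_k$. Its algebra is generated by the $y_j$ with $n_j>0$. Take $C,g,d$ as in \eqref{small}, and write $g\varpi=\zeta\varpi$ with $\zeta$ of order $N$. Then $g^d$ multiplies such a $y_j$ by $\zeta^{-dn_j}$, which differs from $1$ because $0<dn_j<N$. So $g^d-1$ is an automorphism of $\ca K$. On the other hand, the composite
\[
\ca K\otimes W_d\to\Pic^0_{X'_k}\to\Pic^0_{\widetilde C},
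\]
where $\widetilde C$ is the normalization of $C$, is $g$-invariant. It is therefore zero.

This holds for all $C$ and $d$. So the closed immersion $\ca K\to\prod_w\Pic^0_{X'_k}$ lands in a torus, and $\ca K$ is multiplicative. If $\ca K\neq0$, the multiplicative part of $Y'$ is nonzero and $\bb F_q$-stable, hence equal to $Y'$. But then the model map $\nu$ is an isomorphism, a contradiction. So $\ca K=0$ and $\nu$ is an isomorphism. By Theorem \ref{gerbe}, the pullback of $T/G_i$ extends, and the induction is complete.

\smallskip
\noindent\emph{Step 5: the multiplicative part.} Let $\ca O'$ be the strict henselization of $X'$ at a generic point of $X'_k$, with fraction field $F'$. The group $\Delta$ is a product of groups $\mu_n$, and $H^2_{fppf}(\ca O',\mu_n)=0$. So the extension of $T/\Delta$ lifts to an fppf $G$-torsor on $\ca O'$. Its generic fibre differs from $T$ by a $\Delta$-torsor over $F'$. That torsor extends, because $H^1_{klf}(\ca O',\mu_n)=F'^\times/F'^{\times n}$. Hence $T$ extends to a klf torsor on $\ca O'$. By Proposition \ref{purity}(1), the extension descends along the tame Galois cover $\ca O'/\ca O^{sh}$.
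\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $X\to S$ is flat and vertical, the generic points of $X\setminus X_U$ lie over those of $S\setminus U$. By Proposition \ref{purity}, we may replace $S$ by the spectrum of a boundary ring $R$, and it suffices to extend the given torsor $T$ at each generic point $\eta$ of $X_k$. Case (a) is then \cite{GZ}. For curves, cases (b) and (c) are Theorem \ref{thmA} and Proposition \ref{dvr}.

Suppose that $X$ is projective of relative dimension $n\ge2$, with marked section $x$. Its special fibre is Cohen--Macaulay. Outside a subset of codimension $2$ in $X_k$, the characteristic monoid has rank at most $2$. There, saturatedness implies that $X$ is smooth over $R$, or \'etale-locally smooth over some $R[u,v]/(uv-\pi^\ell)$.

Fix a projective embedding. Let $\bb A$ be the affine $R$-space of $(n-1)$-tuples of quadrics vanishing along $x$, and let $\ca I\subset X\times\bb A$ be their common zero locus. Let $R_1$ be the strict henselization of $\bb A$ at the generic point of $\bb A_k$. The quadrics through $x$ embed $X\setminus x$ and separate tangent directions at $x$. By Bertini's smoothness and connectedness theorems, $\ca I_{R_1}$ is a pointed nodal curve with smooth generic fibre. It meets every component of $X_k$.

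Hypothesis (c) clearly persists over $R_1$. So does (b). Indeed, a homomorphism $H\to G$ which is defined over $\on{Frac}R_1$ but not over $R_1$ is a map of Hopf algebras in which some matrix coefficient has a pole along $\pi$. Spread it out over a smooth $R$-algebra. Since $k$ is separably closed, we can specialize it at an $R$-point where the pole survives, which contradicts minimality over $R$.

By the case of curves, the pullback of $T$ to $\ca I_{R_1}$ extends. Now $\ca I$ is a vector bundle over $X\setminus x$. Spreading out, we find that $T$ extends after pullback to a smooth $X$-scheme whose image contains $\eta$. This scheme has a section over $\ca O_{X,\eta}^{sh}$, which gives the required extension.
\end{proof}

\subsection{Examples and non-examples}

\subsubsection{Minimal groups}

\begin{example}\label{exmin}
Let $R$ be strictly henselian of residue characteristic $p$.
\begin{itemize}
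\item If $G^D$ is Kummer log \'etale, it is constant over a tame cover. Generic maps from $G^D$ to finite group schemes then extend, so $G$ is minimal.
\item In mixed characteristic with $e<p-1$, every commutative finite flat group scheme is minimal, by Fact \ref{raynaud}(3).
\item For any $R$, let $G^D$ be the extension of $\bb Z/p\bb Z$ by $\mu_p$ whose fibre over $1$ is $y^p=1+\pi$. This fibre is the spectrum of a discrete valuation ring. A model map $H\to G^D$ is an isomorphism over it, so has trivial kernel and is an isomorphism. Applying this to closures of graphs shows that $G$ is minimal. It is not linearly reductive.
\end{itemize}
\end{example}

\subsubsection{Torsors which do not extend}

From now on, $R$ is as in Theorem \ref{thmC}. We identify roots of unity of order prime to $p$ in $R$ and in $k$. For $d\mid M$ with $p\nmid M$, put $V=\bb F_p[\mu_d]$ and $B_{d,M}=V\rtimes\mu_M$, where $\zeta$ acts by $\zeta^{M/d}$.

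We build curves by the usual plumbing construction. Starting from generic fibres of nodal $R$-curves, one removes discs around smooth sections and identifies annuli or circles by relations $tt'=\pi^\ell$ between local parameters. The result is the generic fibre of a proper nodal formal $R$-curve. It is algebraizable, and so are its finite covers.

\begin{proposition}\label{counter}
If $ed\ge p-1$, there are a pointed log curve over $R$ and a pointed $B_{d,M}$-torsor on its generic fibre which is wild along a component of the special fibre.
\end{proposition}

A klf torsor under a constant group is Kummer log \'etale, hence tame. So these torsors do not extend.

\begin{proof}
\emph{Case 1: $d$ divides $p-1$.} As $(p-1)/d\le e$, there is an Oort--Tate group scheme $H$ with equation $y^p=\pi^{(p-1)/d}y$ \cite{OT}. Let $Y\to X$ be given by Lemma \ref{curve}. The torsor $Y_k\to X_k$ is nontrivial, hence generically nontrivial because $X_k$ is normal. Since $H_k$ is $\alpha_p$ or $\mu_p$, its generic fibre is an inseparable field extension. So $Y_K$ is wild along $X_k$.

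Galois acts on $H(\overline K)$ through the Kummer character of $\pi^{1/d}$. Hence $T=Y\otimes_RK(\pi^{1/M})$ is a wild $B_{d,M}$-torsor on $X_K$. Near the marked point it is induced from the constant $\mu_M$-torsor $K(\pi^{1/M})$. If $M=1$ we are done. Otherwise, consider the $\mu_M$-torsor $z^{1/M}$ on the Tate curve $\bb G_m/\pi^{M\bb Z}$. It is the same constant torsor near $z=\pi$, and it is trivial at $z=1$. Plumb the two curves along small circles around the marked point and around $z=\pi$, glue the torsors, and mark $z=1$.

\smallskip
\noindent\emph{Case 2: $d$ does not divide $p-1$.} If $e\ge p-1$, apply Case 1 to a subgroup $\bb Z/p\bb Z=B_{1,1}$ and extend the structure group. So assume $e<p-1$. Then $p\ge3$ and $d\ge3$, and $ed$ equals neither $p-1$ nor $p$. Thus
\begin{equation}\label{room}
|\pi|^{-p/d}<|p|^{-1}.
\end{equation}

We use Artin--Schreier theory in characteristic $0$, as in \cite{McW}. If $a$ is an analytic function with $|a|<|p|^{-1}$, the roots of $y^p-y=a$ satisfy $|py^p|<1$. On such elements, $y\mapsto y^p-y$ is additive up to terms of absolute value less than $1$. By Hensel's lemma, the equation therefore defines a $\bb Z/p\bb Z$-torsor $[a]$, and $[a+a']=[a]+[a']$. Moreover $[a]=0$ if $|a|<1$ or if $a=b^p-b$.

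\emph{A cycle of lines and a tame cover.} Choose $f\ge3$ with $p^f\equiv1\pmod M$. For $j\in\bb Z/f\bb Z$, put
\[
W_j=\{|\pi|^{p-1}<|z_j|<|\pi|^{1-p}\},\qquad\varphi_j=(z_j^p-z_j)/\pi^p .
\]
Identify $A_j=\{|z_j|<1\}\subset W_j$ with $\{|z_{j+1}|>1\}\subset W_{j+1}$ by $z_{j+1}=\pi\varphi_j$. This plumbing gives a curve $X_K$ whose reduction is a cycle of $f$ lines. On $A_j$ we have $\varphi_{j+1}=\varphi_j^p(1-z_{j+1}^{1-p})$.

Consider the covers $r_j^M=\varphi_j$ of the $W_j$, with $\zeta\in\mu_M$ acting on $r_j$ by $\zeta^{p^j}$. They glue equivariantly by
\[
r_{j+1}=r_j^p\,(1-z_{j+1}^{1-p})^{1/M}.
\]
We obtain a $\mu_M$-cover $X_M\to X_K$, totally ramified at the points $z_j\in\mu_{p-1}$ and \'etale over their complement $X^\circ$. Let $X_d$ be its $\mu_d$-quotient, with functions $s_j=r_j^{M/d}$. Over $A_j$ we have $|s_j|<|\pi|^{-p/d}$ and
\begin{equation}\label{error}
|s_{j+1}-s_j^p|=|\pi|^{-p/d}\,|z_{j+1}|^{p/d+1-p}\le|\pi|^{-p/d}\,|z_{j+1}|^{-1}.
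\end{equation}

\emph{A wild cover.} For small $\epsilon>0$, put $W_j^\epsilon=\{1-\epsilon<|z_j|<1+\epsilon\}$. These sets and the $A_j$ cover $X_K$, without triple intersections. On their preimages in $X_d$, take the torsors
\[
[s_j]\ \text{ over }W_j^\epsilon,\qquad[s_j+s_{j+1}-s_j^p]\ \text{ over }A_j .
\]
They are defined by \eqref{room} and \eqref{error}. Over $A_j\cap W_{j+1}^\epsilon$ the two functions differ by $s_j^p-s_j$. Over $A_j\cap W_j^\epsilon$, their difference has absolute value at most $|\pi|^{p-1-p/d}/(1-\epsilon)<1$ by \eqref{error}. So the torsors glue to a class $\xi\in H^1(X_d,\bb F_p)$. Put
\[
\xi'=\sum_{\zeta\in\mu_d}\zeta^{-1}\otimes\zeta^*\xi\ \in\ H^1(X_d,V).
\]
Then $\zeta^*\xi'=\zeta\xi'$. Since $d$ is prime to $p$, the class $\xi'$ descends uniquely to $X^\circ$, with coefficients in $V$ twisted by $X_d$. In other words, it defines a $B_{d,M}$-torsor $T$ on $X^\circ$ lifting $X_M$.

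Over $W_j^\epsilon$, additivity gives $\Tr_{V/\bb F_p}\xi'=[cs_j]$, where $c\in R$ has residue $\sum_\zeta\Tr(\zeta^{-1})\zeta^{p^j}=d\neq0$. Adjoin $\varpi=\pi^{1/d}$, and write $s_j=g/\varpi^p$ with $g^d=z_j^p-z_j$. Along the $j$-th line, the equation of $[cs_j]$ reduces to $(\varpi y)^p=cg$. As $g$ is not a $p$-th power in $k(z_j,g)$, the torsor $T$ is wild there.

\emph{Removing the branch points.} On a small disc around a ramification point of $X_d$, the class $\xi$ is constant, hence $\mu_d$-invariant, so $\xi'=0$. Thus $T$ is induced from $X_M$ near each branch point. Take a second copy of $X_K$, with functions $\varphi_j'$, carrying the torsor induced from the inverse of the $\mu_M$-torsor $X_M$. For $\ell$ large, plumb the two copies at every branch point along the circles $|\varphi_j|=|\pi|^{M\ell}$, by $\varphi_j\varphi_j'=\pi^{2M\ell}$. The torsors match on these circles. They glue to a wild torsor on the whole generic fibre. Its fibre at a rational point $\varphi_j=\pi^{M\ell}$ of a circle is trivial, and we mark this point.
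\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The invariant $m_p$ does not increase on passing to subquotients. So (1) implies (2) by Theorem \ref{thmB}, and (2) clearly implies (3). If (1) fails, Proposition \ref{counter} applies to the subquotient $B_d=B_{d,d}$ with $d=m_p(\Gamma)$, so (3) fails.

For the last assertion, suppose that (1) fails. Extending the structure group from a subgroup preserves wildness, so it suffices to find a subgroup of $\Gamma$ to which Proposition \ref{counter} applies. If $e\ge p-1$, take $\bb Z/p\bb Z$.

Suppose instead that the Sylow $p$-subgroups are abelian. Let $\Gamma_1\subset\Gamma$ surject onto $B_d$, and let $P$ be a Sylow $p$-subgroup of the preimage of $V$. By the Frattini argument, some $g\in N_{\Gamma_1}(P)$ of order $M$ prime to $p$ maps to a generator of $\mu_d$. Since $P$ surjects onto $V$, we have $P_d\ne0$. A simple $g$-submodule of $P_d$ and $g$ together generate a copy of $B_{d,M}$.
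\end{proof}

\begin{example}
For $n\ge p$, the symmetric group $S_n$ contains $B_{p-1}$. So it fails to have the extension property even when $e=1$.

Let $p\ge5$ and let $\ell\equiv1\pmod p$ be a prime. A Sylow $p$-subgroup $P$ of $\on{GL}_3(\bb F_\ell)$ is abelian of rank $3$, and $N(P)/C(P)=S_3$. By the proof above and Burnside's fusion theorem, $m_p=3$. Hence $\on{GL}_3(\bb F_\ell)$ has the extension property over $R$ if and only if $3e<p-1$.
\end{example}

\end{document}
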